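\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand\defn[1]{{\normalfont\slshape#1\/}}
\newcommand\ed{\mathrm{d}}
\newcommand\biA{{}^\beta\mspace{-6mu}A}
\newcommand\av[1]{\langle #1\rangle}
\DeclareMathOperator\Pf{Pf}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Div{div}

\begin{document}

\title{Generic isolated horizons in every even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beetle and Engle showed that the Chern--Simons description of an isolated horizon in four dimensions needs no restriction on its shape. We extend this result to \textit{every} even dimension, where a description by one Chern--Simons connection was known only for horizons of constant Euler density. For the Lorentz gauge group we construct a gauge- and diffeomorphism-covariant connection on the phase space of \textit{all} topologically spherical horizons of given area. Its Chern--Simons term equals the gravitational boundary term, and we determine exactly the levels at which such a connection exists. We also treat other topologies and, with a reference metric or a second connection, the compact gauge group.
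\end{abstract}

\noindent
The calculation of black hole entropy by Ashtekar, Baez, Corichi and Krasnov \cite{abck} rests on two classical facts. The symplectic structure contains a Chern--Simons term on the horizon, and the curvature of the Chern--Simons connection is a \textit{constant} multiple of the gravitational flux. Both were first derived in spherical symmetry. Beetle and Engle \cite{be2010,be2011} extended them to horizons of any shape by introducing a new connection, found by solving a Poisson equation.

Their argument is confined to four dimensions, where the boundary condition is linear in the curvature. Bodendorfer, Thiemann and Thurn (BTT) \cite{btt5} found the Chern--Simons description in dimension $2n+2$, where that condition has degree $n$. They had to assume that the horizon is \defn{undistorted}, meaning that its Euler density is a non-zero constant. Their attempt to adapt the Beetle--Engle method leads, for $n\geq2$, to a non-linear partial differential equation that they left unsolved. The extension to generic horizons was also posed as an open problem in \cite{bodendorfer}.

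Here we remove the restriction. For the gauge group $SO(1,2n+1)$, the BTT boundary condition and symplectic structure hold unchanged, at the same level, on the phase space of \textit{all} isolated horizons with cross-section $S^{2n}$ and given area. We assume no symmetry and no bound on curvature, allow rotation, and use no background structure. The only partial differential equation to be solved is again Poisson's. Section~\ref{s.area} states the results precisely, and Section~\ref{s.compact} gives their somewhat weaker counterparts for $SO(2n+2)$. All of them are classical.

\section{BTT Phase Space and Boundary Term}

Consider vacuum spacetimes of dimension $2n+2$ with inner boundary at a weakly isolated horizon $\Delta\cong S\times\mathbb R$ \cite{lp,klp}, where $S$ is closed, connected and oriented. The null normal $\ell^a$, and a foliation by cuts $v=\text{const}$ with $\ell(v)=1$, are fixed. The horizon metric is constant along $\ell^a$, we have $\nabla_a\ell^b=\varpi_a\ell^b$ within $\Delta$, and the surface gravity $\varpi(\ell)$ is constant on $\Delta$. As in \cite{be2010}, partial Cauchy slices $M$ end on cuts and are adapted to $\ell^a$. We take $\ell^a=u^a+r^a$, with $u^a$ the unit normal to $M$ and $r^a$ the unit normal to $S$ pointing into $M$. We assume the usual fall-off, so that infinity contributes nothing below.

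The BTT variables \cite{btt1,btt5} use an oriented internal bundle of rank $2n+2$ and signature $(\zeta,+,\dots,+)$. The gauge group is the identity component of $SO(1,2n+1)$ if $\zeta=-1$, and $SO(2n+2)$ if $\zeta=+1$. The frame $e_a^I$ on $M$ has a unit internal normal $u^I$, with $u\cdot u=\zeta$, and a densitized inverse $E^a_I$. With $K_a^I$ the extrinsic curvature, the gravitational symplectic structure is
\begin{equation}\label{adm}
 \Omega=\frac1{8\pi G}\,\delta\int_M E^a_I\,\delta K_a^I .
\end{equation}

This does not depend on $M$ when the area $a_\Delta$ is fixed. Indeed, it is the integral of the closed Palatini current in the time gauge. Choose the spacetime frame so that $\ell^I$ is constant on $\Delta$. The normal component of the Palatini potential is then proportional to $\ell_Ie^b_J\,\delta\omega_b^{IJ}=-\delta\varpi(\ell)$. The symplectic flux between two cuts is therefore proportional to $\delta_1a_\Delta\,\delta_2\varpi(\ell)-\delta_2a_\Delta\,\delta_1\varpi(\ell)$, which vanishes (\textit{cf.}\ \cite{klp}). It also vanishes if the area varies and the surface gravity is fixed instead.

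Let $\Gamma^M$ be the connection compatible with $e_a^I$ and $u^I$, and set
\[
 \biA_{aIJ}:=\Gamma^M_{aIJ}+2\beta\,u_{[I}K_{|a|J]},\qquad \pi^{aIJ}:=2u^{[I}E^{|a|J]} .
\]
Varying $D_au_J=0$ gives $u^IE^{aJ}\delta\Gamma^M_{aIJ}=\partial_a(E^{aJ}\delta u_J)$. Hence, as BTT found,
\begin{equation}\label{split}
 \Omega=\Omega_{\mathrm B}+\frac{\zeta}{8\pi G\beta}\,\delta\oint_S\epsilon\;r\cdot\delta u,
 \qquad
 \Omega_{\mathrm B}:=\frac{\zeta}{16\pi G\beta}\,\delta\int_M\pi^{aIJ}\,\delta\,\biA_{aIJ},
\end{equation}
where $\epsilon$ is the area form of $S$. The problem is to write the surface term as a Chern--Simons term.

The bulk fields induce a \defn{horizon frame} $(u^I,r^I,e^I)$, where $e^I$ is now pulled back to $S$. It determines the metric $h$ on $S$ and the pullback flux $\Sigma_{IJ}:=2\epsilon\,u_{[I}r_{J]}$. It also determines a connection $\Gamma$, with curvature $R$, which annihilates $u$ and $r$ and is the Levi-Civita connection of $h$ on their orthogonal complement. Indices $i,j,\dots$ refer to that complement, and $(u,r,e_1,\dots,e_{2n})$ is positively oriented. We write $\av{\cdot}$ for the average over $S$.

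\section{Area Connection and Chern--Simons Symplectic Structure}\label{s.area}

For a connection $A$ on $S$ with curvature $F$, the constraint and the symplectic structure of Chern--Simons theory in dimension $2n+1$ are \cite{bgh,btt5}
\begin{align}
 \mu_{IJ}&:=\frac1{2^n\,n!}\,\epsilon_{IJK_1L_1\cdots K_nL_n}\,F^{K_1L_1}\wedge\dots\wedge F^{K_nL_n},\label{mu}\\
 \Omega_{\mathrm{CS}}(\delta_1A,\delta_2A)&:=\frac1{2^{n+1}(n-1)!}\oint_S\epsilon_{IJKL\cdots}\,
   \delta_1A^{IJ}\wedge\delta_2A^{KL}\wedge(F^{n-1})^{\cdots}.
\end{align}
In this normalization $\mu_{IJ}(\Gamma)\,u^Ir^J=\Pf R$, whose integral is $(2\pi)^n$ times the Euler characteristic. Following the terminology of \cite{be2011}, we call $A$ an \defn{area connection} with coupling $c\neq0$ if
\begin{equation}\label{bc}
 D_Ar^I=0\qquad\text{and}\qquad\mu_{IJ}=\zeta c\,\Sigma_{IJ}.
\end{equation}
The second equation is the BTT boundary condition. Their connection $\Gamma$ always satisfies the first, but satisfies the second only on undistorted horizons.

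An assignment of fields to horizon frames is \defn{smooth} if it takes smooth finite-parameter families to smooth families. It is \defn{covariant} if it commutes with gauge transformations and with orientation-preserving diffeomorphisms, lifted to the internal bundle. Our main results hold for every $n\geq1$.
\begin{itemize}
\item[(A)] \textit{For any smooth assignment of area connections with fixed coupling $c$, and either sign of $\zeta$,}
\begin{equation}\label{main}
 \Omega=\Omega_{\mathrm B}+\frac1{8\pi G\beta c}\,\Omega_{\mathrm{CS}} .
\end{equation}
\item[(B)] \textit{Let $\zeta=-1$ and $S=S^{2n}$. Area connections can be assigned smoothly and covariantly to all horizon frames of area $a_\Delta$ if and only if}
\begin{equation}\label{range}
 c\,a_\Delta\geq2(2\pi)^n .
\end{equation}
\textit{Equality gives the BTT level, and in that case the connection is $\Gamma$ on round horizons.}
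\item[(C)] \textit{Let $\zeta=-1$, $c>0$, and let $S$ have any topology. Area connections can be assigned smoothly and covariantly to all horizon frames of all areas, except those whose metric is locally homogeneous with $\max|R|\geq k_nc^{1/n}$. Here $k_n>0$ depends only on $n$.}
\end{itemize}
In particular (C) covers vanishing Euler characteristic, as for black rings, where the BTT level is undefined.

We first prove (A). Consider any smooth family of frames and connections obeying (\ref{bc}). For later use, we let the constant $c$ vary over the family as well. Integration by parts and the Bianchi identity give
\begin{equation}\label{moment}
 \Omega_{\mathrm{CS}}(D_A\xi,\delta A)=-\tfrac12\oint_S\xi^{IJ}\,\delta\mu_{IJ}
\end{equation}
for any generator $\xi$. Given a variation, set $\xi^{IJ}:=2r^{[I}\delta r^{J]}$ and $B:=\delta A-D_A\xi$. Varying $D_Ar=0$ shows that $B^{IJ}r_J=0$. Since also $F^{IJ}r_J=0$, nothing in $\Omega_{\mathrm{CS}}(B_1,B_2)$ supplies the alternating symbol with an index along $r$, so this term vanishes. The term $\Omega_{\mathrm{CS}}(D_A\xi_1,D_A\xi_2)$ supplies two such indices and vanishes as well. Therefore
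\[
 \Omega_{\mathrm{CS}}(\delta_1A,\delta_2A)
 =\Omega_{\mathrm{CS}}(D_A\xi_1,\delta_2A)-\Omega_{\mathrm{CS}}(D_A\xi_2,\delta_1A).
\]
By (\ref{bc}), $\frac12\xi_1^{IJ}\delta_2\mu_{IJ}=-\zeta\,\delta_1r\cdot\delta_2(c\,\epsilon\,u)$. Using (\ref{moment}) and $u\cdot\delta r=-r\cdot\delta u$, we find
\begin{equation}\label{exact}
 \Omega_{\mathrm{CS}}=\zeta\,\delta\oint_S c\,\epsilon\;r\cdot\delta u .
\end{equation}
Together with (\ref{split}), this proves (A).

We next reduce the non-linear equation (\ref{bc}) to an inequality and one numerical condition. If $D_Ar=0$, then $\mu_{IJ}=2\zeta\epsilon\,\nu_{[I}r_{J]}$ for some internal vector $\nu$ orthogonal to $r$. We call such an $A$ a \defn{seed} if
\begin{equation}\label{seed}
 \nu=\rho\,u,\qquad\rho/c>0,\qquad\av\rho=c .
\end{equation}
Every seed yields an area connection. Define
\begin{equation}\label{flow}
 \triangle\psi:=\rho-c,\quad\av\psi:=0,\qquad\rho_t:=(1-t)c+t\rho,\qquad Y_t:=-\nabla\psi/\rho_t ,
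\end{equation}
and let $\phi_t$, $0\leq t\leq1$, be the flow of $Y_t$. As in Moser's theorem \cite{moser},
\[
 \partial_t\,\phi_t^*(\rho_t\epsilon)=\phi_t^*\bigl[(\rho-c-\triangle\psi)\,\epsilon\bigr]=0,
 \qquad\text{so}\qquad\phi_1^*(\rho\epsilon)=c\,\epsilon .
\]
Lift $\phi_1$ to the internal bundle by parallel transport with $\Gamma$ along the flow lines. The lift preserves the sections $u$ and $r$, so the pullback $\mathring A$ of $A$ obeys (\ref{bc}). Each step is smooth and covariant. For $n=1$ and $A=\Gamma$, the function $\psi$ is the curvature potential of Beetle and Engle and $\mathring A$ is their connection, up to normalization and gauge.

When $\zeta=-1$, it is enough that $\nu$ be timelike, with the time orientation of $u$ and with length $\rho$ of average $c$. Transforming $A$ alone by the pure boost that takes $\nu/\rho$ to $u$ then produces a seed.

\section{Construction for Horizons of Arbitrary Shape}\label{s.shape}

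We look for seeds among the connections
\begin{equation}\label{ansatz}
 A^{IJ}=\Gamma^{IJ}+2\lambda\,u^{[I}e^{J]},\qquad
 F^{IJ}=\Phi^{IJ}+2\,\ed\lambda\wedge u^{[I}e^{J]},\qquad
 \Phi:=R-\zeta\lambda^2\,e\wedge e .
\end{equation}
Shifts of the spin connection by a \textit{constant} multiple of the frame appear in \cite{pp,btt5}. Here $\lambda$ will be a function. These connections annihilate $r$, and (\ref{mu}) gives $\nu=p\,u-\zeta\,T\ed\lambda$, where
\begin{equation}\label{pT}
 p\,\epsilon:=\Pf\Phi,\qquad
 (T\ed\lambda)_i\,\epsilon:=\frac{\epsilon_{ij\cdots}\,\ed\lambda\wedge e^j\wedge(\Phi^{n-1})^{\cdots}}{2^{n-1}(n-1)!},\qquad
 \frac{\partial p}{\partial(\lambda^2)}=-\frac\zeta2\tr T .
\end{equation}
At each point, $p(\lambda)$ and the endomorphism $T(\lambda)$ are polynomials in $\lambda^2$. If $\Phi=y\,e\wedge e$, then $p=by^n$ and $T=by^{n-1}\mathbf 1$, with $b:=(2n-1)!!$. By smoothness and homogeneity, there is thus a constant $C>0$, depending only on $n$, such that for $\Phi=y\,e\wedge e+X$,
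\begin{equation}\label{cone}
 y>C|X|\quad\Longrightarrow\quad T>0\quad\text{and}\quad b\,(y-C|X|)^n\leq p\leq b\,(y+C|X|)^n .
\end{equation}

For the rest of this section $\zeta=-1$. In the existence proofs we choose the unit of length so that $c=b$. We must assign to each metric a function $\lambda$ with
\begin{equation}\label{goal}
 p>|T\ed\lambda|\qquad\text{and}\qquad\av\rho=b,\qquad\text{where}\quad\rho:=\sqrt{p^2-|T\ed\lambda|^2}.
\end{equation}
A large constant satisfies the inequality, but may make $\av\rho$ too large. We will add a small, rapid oscillation that tilts $\nu$ toward the light cone and so shortens it. This is a corrugation in the spirit of Nash \cite{nash}; for its use in shortening spacelike embeddings, see \cite{boukholkhal}. The difficulty is to carry it out smoothly and covariantly for all metrics at once.

\paragraph{Covariant choices.}
Call a function on $S$ \defn{natural} if it is assigned to $h$ smoothly and covariantly. It may also depend on parameters in a product of circles and closed intervals. Call a natural constant an \defn{invariant}. We need three elementary facts.

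(i) \textit{If $g$ is natural and $d$ is a positive invariant, there is an invariant $\hat g$ with $\max g<\hat g\leq\max g+d$.} Let $k$ be the total dimension of $S$ and the parameter space. The mean of $(\hat g-g)^{-k}$ over both decreases strictly to zero as $\hat g$ increases, and diverges as $\hat g\downarrow\max g$ because $g$ is Lipschitz. Set it equal to $d^{-k}$. The solution obeys the stated bounds, and is smooth by the implicit function theorem.

(ii) \textit{If a natural function $g$ of a parameter $\alpha$ is positive at $\alpha=0$, it is positive for $0\leq\alpha\leq\alpha_0$, where $\alpha_0$ is a positive invariant.} Rescale the range of $\alpha$ to $[0,1]$, and let $1/\alpha_0$ be the bound that (i) gives for $1+(\partial_\alpha g/g|_{\alpha=0})^2$.

(iii) \textit{Let $f$ and $g(x,\theta,\alpha)$ be natural, with $\theta$ an angle, and let $\bar g(x)$ be the mean of $g(x,\theta,0)$ over $\theta$. Suppose $g(x,\theta,0)-\bar g=|\ed f|^2g'$, with $g'$ natural and of zero mean in $\theta$. Then $\av{g(x,f/\alpha,\alpha)}$ differs from $\av{\bar g}$ by at most an invariant times $\alpha$.} Indeed, with $Z:=\nabla f\int_0^\theta g'\,\ed\theta$, the divergence theorem gives
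\[
 \av{g(x,f/\alpha,0)}-\av{\bar g}=-\alpha\,\av{(\Div_xZ)(x,f/\alpha)},
\]
and (i) bounds both $\Div_xZ$ and $\partial_\alpha g$.

By (ii) and (iii), finitely many strict inequalities that hold in the limit $\alpha\to0$, either pointwise or between such averages, also hold for some positive invariant $\alpha$.

\paragraph{The phase of the oscillation.}
Fix a smooth non-decreasing function $\Theta$ that vanishes on $(-\infty,1]$, is less than $1$, and tends to $1$ at infinity. For $0\leq\tau<1$ define
\begin{equation}\label{zw}
 z:=\partial_\theta\arcsin(\tau\sin\theta),\qquad
 1-z^2=\frac{1-\tau^2}{1-\tau^2\sin^2\theta},\qquad
 w(\tau):=\oint\frac{\ed\theta}{2\pi}\sqrt{1-z^2}.
\end{equation}
Then $z^2<1$ is non-decreasing in $\tau$, and $w$ decreases from $1$ to $0$ as $\tau\to1$. Let $\mathcal N$ be the set of metrics that are not locally homogeneous. We claim that, for any positive invariant $\eta$, there is a natural function $f$, defined for $h\in\mathcal N$, with
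\begin{equation}\label{phase}
 \bigl\langle w\bigl(\Theta(|\ed f|^2)\bigr)\bigr\rangle<\eta .
\end{equation}

A connected Riemannian manifold of dimension $2n$ is locally homogeneous if and only if all scalar polynomials in its curvature and the first $n(2n-1)$ covariant derivatives of its curvature are constant \cite{ptv}. These polynomials form a finitely generated algebra, with generators $I_1,\dots,I_N$. Thus $\mathcal N$ is open, and on it the $\ed I_j$ are not all identically zero. Let
\[
 P(\theta):=\frac{1-t^2}{1-2t\cos\theta+t^2},\qquad
 g_j:=|\ed I_j|^2\,P(I_j/\alpha),\qquad J:=\sum\nolimits_jg_j^2 .
\]
The Poisson kernel $P$ has mean $1$ and mean square $(1+t^2)/(1-t^2)$. Choose $t\in(0,1)$ to make the latter $1+N/\eta^2$. As $\alpha\to0$, fact (iii) gives
\[
 \Bigl(\sum\av{g_j}\Bigr)^2\to\Bigl(\sum\av{|\ed I_j|^2}\Bigr)^2\leq N\sum\av{|\ed I_j|^4},
 \qquad\eta^2\av J\to(\eta^2+N)\sum\av{|\ed I_j|^4}.
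\]
We can therefore choose an invariant $\alpha$ with $\av{\sqrt J}\leq\sum\av{g_j}<\eta\sqrt{\av J}$. The set where $J=\av J$ then occupies a fraction less than $\eta$ of the area.

Now solve $\triangle f_0=J-\av J$ with $\av{f_0}=0$. The Hessian of a smooth function vanishes almost everywhere on its critical set. Hence $J=\av J$ almost everywhere on the critical set of $f_0$, which thus also occupies a fraction less than $\eta$. As $K\to\infty$, the quantity $\av{w(\Theta(K^2|\ed f_0|^2))}$ decreases to that fraction. The equation
\[
 \bigl\langle w\bigl(\Theta(K^2|\ed f_0|^2)\bigr)\bigr\rangle+1/K=\eta
\]
therefore has a unique root $K>0$. The root is simple, so it is an invariant, and $f:=Kf_0$ satisfies (\ref{phase}).

\paragraph{The corrugation.}
For (C), put $\kappa:=0$. For (B), let $\kappa$ be the sectional curvature of the round sphere of area $a_\Delta$. Then $b\kappa^na_\Delta=2(2\pi)^n$, so (\ref{range}) reads $\kappa\leq1$. Suppose first that $\kappa<1$, and set
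\[
 \gamma:=1-\kappa,\qquad X:=R-\kappa\,e\wedge e,\qquad m:=C\max|X|,\qquad
 \mathcal U:=\mathcal N\cup\{m<\gamma/8\}.
\]
In case (C), $\mathcal U$ is the stated domain, with $k_n=1/(8Cb^{1/n})$. In case (B), it contains \textit{every} metric of area $a_\Delta$. Indeed, a complete, simply connected, locally homogeneous space is homogeneous \cite{singer}, and a homogeneous metric on an even-dimensional sphere is round \cite{ziller}, so that $m=0$.

Applying (i) to $C^2|X|^2$, choose an invariant $\Lambda>0$ with
\begin{equation}\label{Lambda}
 m<\Lambda^2\leq m+\gamma/8 .
\end{equation}
Let $\chi\in[0,1]$ be a smooth function of $\Lambda$ that vanishes for $\Lambda^2\leq\gamma/4$ and equals $1$ for $\Lambda^2\geq\gamma/3$. It vanishes whenever $m<\gamma/8$. Take $f$ from (\ref{phase}) with $\eta:=\frac12(\kappa+2\Lambda^2)^{-n}$, and replace it by $\chi f$, which is natural on all of $\mathcal U$. By (\ref{cone}) we have $0<p(\Lambda)\leq b(\kappa+2\Lambda^2)^n$, and so
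\begin{equation}\label{small}
 \bigl\langle p(\Lambda)\,w\bigl(\Theta(|\ed f|^2)\bigr)\bigr\rangle<b .
\end{equation}
This follows from (\ref{phase}) if $\chi=1$, and from $\kappa+2\Lambda^2<1$ otherwise.

For $0\leq s\leq1$, and a new small parameter $\alpha$, define
\begin{equation}\label{lambda}
 \lambda:=\Lambda_s+\alpha\,\frac{p(\Lambda_s)}{|T(\Lambda_s)\,\ed f|}\,\arcsin\Bigl(\tau_s\sin\frac f\alpha\Bigr),
 \qquad\Lambda_s:=\sqrt{\Lambda^2+s},\qquad\tau_s:=(1-s)\,\Theta(|\ed f|^2).
\end{equation}
The second term is taken to be zero where $|\ed f|\leq1$. It is smooth because $\tau_s$ vanishes there and $T(\Lambda_s)>0$. After computing $\ed\lambda$, regard $\theta=f/\alpha$ as an independent variable. Then $p(\lambda)$ and $\rho^2$ are natural functions of $(x,\theta,s,\alpha)$ that are smooth through $\alpha=0$, where
\begin{equation}\label{limit}
 p(\lambda)=p(\Lambda_s),\qquad\rho=p(\Lambda_s)\sqrt{1-z(\tau_s,\theta)^2}.
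\end{equation}
Both are positive. So is $\partial_s\rho$, since $\tr T>0$ and $\tau_s$ is non-increasing in $s$.

By (ii), (iii) and (\ref{small}), we can choose an invariant $\alpha>0$ such that $p(\lambda)$, $\rho^2$ and $\partial_s\rho$ are everywhere positive, and $\av\rho<b$ at $s=0$. At $s=1$ there is no oscillation, and (\ref{cone}) gives $\rho\geq b(\kappa+\Lambda^2+1-m)^n>b$. Thus $\av\rho=b$ for exactly one $s\in(0,1)$, which is an invariant by the implicit function theorem. This achieves (\ref{goal}). It proves (C), and existence in (B) when the inequality (\ref{range}) is strict.

\paragraph{The BTT level.}
When $\kappa=1$, the function $\lambda$ must vanish on round metrics, so we move the cutoff from $f$ to $\lambda$. Let $\gamma\in(0,1)$ now be a small constant depending only on $n$. Define $\Lambda$, $\chi$ and $\eta<\frac12$ as before. Work on $\mathcal N$, with $f$ from (\ref{phase}) and not multiplied by $\chi$. Replace (\ref{lambda}) by
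\begin{equation}\label{lambda2}
 \lambda:=\chi\left[\Lambda_s+\alpha\,\frac{p(\chi\Lambda_s)}{|T(\chi\Lambda_s)\,\ed f|}\,
   \arcsin\Bigl(\tau_s\sin\frac f\alpha\Bigr)\right].
\end{equation}
If $\chi<1$, then $m<\Lambda^2<\gamma/3<\kappa$, so $p$ and $T$ are positive for \textit{every} value of their argument. At $\alpha=0$ we now have $\rho=p(\chi\Lambda_s)\sqrt{1-\chi^2z^2}$, and (ii) again makes $p(\lambda)$ and $\rho^2$ positive for small $\alpha$.

The Chern--Gauss--Bonnet theorem gives $\av{p(0)}=b$. It therefore suffices to solve $\av H=0$, where
\[
 H:=\frac{\rho-p(0)}{\chi^2}.
\]
This function is smooth through $\chi=0$. Indeed, $\rho+p(0)$ is positive there, and $\rho^2-p(0)^2$ is divisible by $\chi^2$ because $\rho^2$ is an even polynomial in $(\lambda,\ed\lambda)$. At $\alpha=0$,
\[
 \partial_sH=\tfrac12\tr T(\chi\Lambda_s)\,\sqrt{1-\chi^2z^2}-\frac{p(\chi\Lambda_s)\,\partial_s(z^2)}{2\sqrt{1-\chi^2z^2}}>0 .
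\]

It remains to check the signs at the endpoints. If $\chi=1$, then $\av H=\av\rho-b$ and they are as before. If $\chi<1$, then $H>0$ at $s=1$ because $\tr T>0$. At $s=0$ and $\alpha=0$,
\[
 H\leq\frac{p(\chi\Lambda)-p(0)}{\chi^2}-\tfrac12\,p(\chi\Lambda)\,z^2\leq C'\gamma-\tfrac14\,b\,z^2 .
\]
Here $C'$ depends only on $n$, and we take $\gamma$ small enough that $(1-\gamma/3)^n\geq\frac12$. Since $z^2\geq1-\sqrt{1-z^2}$, the mean of $z^2$ over $S$ and $\theta$ exceeds $1-\eta>\frac12$. The mean of $H$ is thus negative if $\gamma<b/(8C')$. As before, we obtain invariants $\alpha$ and $s$ with $\av H=0$. The resulting $\lambda$ vanishes whenever $m<\gamma/8$, so it extends smoothly by zero to the round metrics. There $\psi=0$ and $\mathring A=\Gamma$.

\paragraph{Necessity.}
On a round horizon of curvature $\kappa$, covariance makes $A-\Gamma$ invariant under $SO(2n+1)$. Since it annihilates $r$, it consists of a tangential tensor of rank three and a term $2u^{[I}\vartheta^{J]}$. The element $-1$ of the isotropy group $SO(2n)$ forces the former to vanish. For $n\geq2$, isotropy also forces $\vartheta=\lambda e$ with $\lambda$ constant. Then (\ref{bc}) gives
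\[
 c=b\,(\kappa+\lambda^2)^n\geq b\kappa^n=2(2\pi)^n/a_\Delta .
\]
For $n=1$ one may have $\vartheta=\lambda e+\lambda'{*e}$, which only replaces $\lambda^2$ by $\lambda^2+\lambda'^2$. This completes the proof of (B). Applied to small round spheres, it also shows that the exception in (C) cannot be dropped.

\section{Compact Gauge Group and Quantization}\label{s.compact}

Loop quantization prefers $\zeta=+1$. Tilting $\nu$ then lengthens it, so the corrugation does not help, but constant $\lambda$ still yields seeds. Put $m:=C\max|R|$. Since $-\Phi=\lambda^2e\wedge e-R$, equations (\ref{pT}) and (\ref{cone}) show that $(-1)^np$ is positive, unbounded and has positive derivative in $\lambda^2$ for $\lambda^2>m$. Its limit as $\lambda^2\downarrow m$ is at most $b(2m)^n$. Hence there is a unique constant $\lambda>\sqrt m$ with $\av p=c$ whenever
\begin{equation}\label{bound}
 (-1)^nc>b\,(2m)^n .
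\end{equation}
It depends smoothly on $h$ and $c$, and (\ref{ansatz}) is then a seed. This has three consequences, valid for any topology.

First, \textit{there is a smooth covariant $SO(2n+2)$ area connection on all horizons obeying} (\ref{bound}). If the coefficient of $\Omega_{\mathrm{CS}}$ in (\ref{main}) is of order $\hbar$ and $\beta$ is of order one, this excludes only curvatures near or above the Planck scale.

Second, \textit{a reference metric $h_0$ gives a smooth, gauge-covariant area connection on horizons of all shapes}, provided $(-1)^nc\,a_\Delta>b(2m_0)^na_0$. Here $m_0$ and the area $a_0$ are those of $h_0$. To see this, compose $e^I$ with the positive square root of $h^{-1}h_0$, which gives a frame with metric $h_0$ and the same $u$ and $r$. Form (\ref{ansatz}) from that frame, with the constant $\lambda$ for which $\oint\Pf\Phi=c\,a_\Delta$. This is a seed for the original frame. By (\ref{exact}), neither the symplectic structure nor the boundary condition depends on $h_0$.

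Third, \textit{two connections of opposite level describe horizons of all shapes and areas covariantly, for any $c\neq0$.} Using (i), choose an invariant $c_-$ with $(-1)^nc_->b(2m)^n+|c|$, and set $c_+:=c_-+c$. Both obey (\ref{bound}), so there are covariant area connections $A_\pm$ with these couplings. Equation (\ref{exact}) allows the coupling to vary, and therefore
\[
 \mu(A_+)-\mu(A_-)=c\,\Sigma,\qquad
 \Omega=\Omega_{\mathrm B}+\frac{\Omega_{\mathrm{CS}}[A_+]-\Omega_{\mathrm{CS}}[A_-]}{8\pi G\beta c}.
\]
We do not know whether a \textit{single} background-free $SO(2n+2)$ connection can cover all shapes when $n\geq2$.

The boundary condition (\ref{bc}) and the symplectic structure (\ref{main}) are the classical input to a quantization along the lines of \cite{abck}. Our results show that they do not single out undistorted horizons in any even dimension, which is the conclusion Beetle and Engle drew in four. We have not carried out that quantization or computed an entropy. For $n\geq2$ the Chern--Simons theory has local degrees of freedom \cite{bgh,btt5}, a difficulty already present for round horizons.

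We close by comparing with earlier approaches. The BTT version of the Beetle--Engle method adds to $\Gamma$ a term $2e^{[I}\nabla^{J]}\psi$, which gives the Levi-Civita connection of a conformally related metric. Already on $S^4$, this ansatz has no covariant solution for all shapes, whatever $c$ and $a_\Delta$ may be. Its Pfaffian is $\bigl(\frac18|W|^2+2\sigma_2(Q)\bigr)\epsilon$, where $W$ is the Weyl tensor of $h$, $Q$ is the Schouten tensor of the rescaled metric, and $\sigma_2$ is the second elementary symmetric function of its eigenvalues relative to $h$. Take a $U(2)$-invariant metric of area $a_\Delta$ that is Fubini--Study near a pole, scaled so that $|W|^2>8c$ there. Covariance makes $Q$ proportional to $h$ at the pole. Then $\sigma_2(Q)\geq0$ and (\ref{bc}) fails.

The use of two Chern--Simons theories is due to Perez and Pranzetti \cite{pp}, who treated static horizons in four dimensions, and BTT discuss sums of such theories in higher dimensions. An advantage of those connections is that they are local in the horizon geometry. Ours are not, and they involve arbitrary cutoff functions, although by (A) these choices do not affect the symplectic structure. The binormal variables of \cite{btt5,bodendorfer} and the abelian BF theory of \cite{wh} apply in odd dimensions too and lead directly to a state counting, but they dispense with a Chern--Simons connection for the bulk gauge group. The present construction keeps that connection, and the BTT boundary condition, for horizons of arbitrary shape.

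\end{document}
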